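# The possible values of the Elias index and the generalized Loewy length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao proved that the Elias index of a one-dimensional Cohen–Macaulay local ring is at most its generalized Loewy length. Between these two numbers lies the least Loewy length of a nonzero module of finite projective dimension. For infinite residue fields we determine exactly which triples of values occur, both for Cohen–Macaulay and for Gorenstein rings. In dimension one, Ding's conjecture holds for index at most 3, and fails by any prescribed amount for every larger index. We also disprove, over every field, the Loewy Length Conjecture of Corso–Huneke–Polini–Ulrich and a conjecture of KC–Pollitz on flat extensions.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Cohen–Macaulay local ring, with multiplicity $e(R)$ and embedding dimension $\nu(R)$. Modules are finitely generated. Put

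$$\operatorname{gll}(R)=\min\{j:\mathfrak m^j\text{ is contained in a parameter ideal}\},$$

$$\operatorname{fll}(R)=\min\{j:\mathfrak m^j\text{ kills a nonzero module of finite projective dimension}\}.$$

Suppose $\dim R=1$. All colons are taken in the total ring of fractions $Q$. An $\mathfrak m$-primary ideal $I$ is *Elias* if $\operatorname{type}(I)=\operatorname{type}(R/I)$. By [Da, Theorem 1.2], this is equivalent to $I:\mathfrak m\subseteq R$. The *Elias index* $\operatorname{eli}(R)$ is the least $j$ such that $\mathfrak m^j$ is Elias. For Gorenstein $R$ it equals the Auslander index [Da, Corollary 4.3]. One has $\operatorname{eli}\le\operatorname{fll}\le\operatorname{gll}$ (Lemma 2.1).

### Previous results

Dao's main results on the Elias index [Da, Theorems 3.2 and 3.3] include the following.

* $\operatorname{eli}(R)\le\operatorname{gll}(R)$, with equality if $\operatorname{gr}_{\mathfrak m}R$ is Cohen–Macaulay and the residue field is infinite.
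* $\operatorname{eli}(R)=1$ if and only if $R$ is regular.
* For Gorenstein $R$, $\operatorname{eli}(R)=2$ if and only if $e(R)=2$.

He also gives non-Gorenstein rings with Elias index 2 and arbitrarily large gll.

Ding conjectured that the Auslander index of a Gorenstein ring equals gll. De Stefani [DS] found counterexamples with index 5 and gll 6. For infinite residue fields, he asked whether these values are minimal, and whether gll is always attained by a reduction of $\mathfrak m$ [DS, Questions 4.5].

The Loewy Length Conjecture of Corso, Huneke, Polini and Ulrich [KP, Conjecture A] asserts that $\operatorname{fll}=\operatorname{gll}$. KC and Pollitz [KP], extending [ABIM], proved it when $\operatorname{gr}_{\mathfrak m}R$ is Cohen–Macaulay and the residue field is infinite. They also conjectured that gll cannot decrease along a flat local map of Cohen–Macaulay rings with infinite residue fields [KP, Conjecture 3.1].

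Over finite fields, Ding's conjecture fails for hypersurfaces [HS, B1]. Asgharzadeh [As, §6] gave hypersurfaces over $\mathbb F_q$ with $\operatorname{fll}\le q+1$ and $\operatorname{gll}=q+2$. These failures disappear on passing to an infinite residue field. For infinite residue fields, I know of no earlier example with $\operatorname{fll}<\operatorname{gll}$, and of no earlier one-dimensional Gorenstein example with $\operatorname{gll}-\operatorname{eli}>1$.

### New results

**Theorem A.** *Consider one-dimensional Cohen–Macaulay local rings with infinite residue field.*

1. *The triples $(\operatorname{eli},\operatorname{fll},\operatorname{gll})$ that occur are exactly $(1,1,1)$, $(2,2,2)$, and all $(s,l,g)$ with $2\le s\le l\le g$ and $l\ge3$.*
2. *The triples that occur for Gorenstein rings are exactly $(1,1,1)$, $(2,2,2)$, $(3,3,3)$, and all $(s,l,g)$ with $4\le s\le l\le g$.*

*For every field $k$, each listed triple is realized by a complete local subalgebra of $k[[t]]$ of finite codimension, which is Gorenstein in case (2).*

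The next result continues Dao's characterizations of Elias index 1 and 2.

**Theorem B.** *Let $R$ be a one-dimensional Gorenstein local ring with infinite residue field. If $\mathfrak m^s$ is Elias and $s\ge3$, then $e(R)\le\ell(R/\mathfrak m^{s-1})$. Moreover, $\operatorname{eli}(R)=3$ if and only if $e(R)=\nu(R)+1$.*

**Theorem C.** *Let $k$ be any field. There are complete Gorenstein local domains with residue field $k$ of each of the following kinds.*

1. *For any $d\ge1$ and $4\le s\le l$: rings of dimension $d$ with Auslander index $s$, with $\operatorname{fll}=l$, and with arbitrarily large gll.*
2. *Rings of dimension one in which gll is not attained by any principal reduction of the maximal ideal.*
3. *For any integer $p\ge3$: a ring $R$ of dimension one with $\operatorname{gll}(R)=p^2+3$ and $\operatorname{gll}(R[[w]])\le3p+1$. It also has a finite free local extension with the same residue field and $\operatorname{gll}\le 3p+1$.*

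Thus both of De Stefani's questions have negative answers. The Loewy Length Conjecture and the KC–Pollitz conjecture are false even over algebraically closed fields.

In Theorem A(2), the embedding dimension must grow when $s$ is fixed and $g\to\infty$, by Theorem B. The three invariants can nevertheless be far apart in embedding dimension three.

**Theorem D.** *Each of the ratios $\operatorname{fll}/\operatorname{eli}$ and $\operatorname{gll}/\operatorname{fll}$ is unbounded on the class of reduced, weighted homogeneous, one-dimensional complete intersections $\mathbb C[[u,v,x]]/(F,G)$.*

Embedding dimension three is the least possible here, since the associated graded ring of a hypersurface is Cohen–Macaulay.

## 2. Factorizations and small index

In this section $R$ is a one-dimensional Cohen–Macaulay local ring. Fractional ideals are assumed to contain a nonzerodivisor.

A *$j$-factorization of shape $(p,q)$* is a pair of matrices
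$$A\in\operatorname{Mat}_{p\times q}(\mathfrak m),\qquad B\in\operatorname{Mat}_{q\times p}(R:\mathfrak m^j),\qquad AB=I_p .$$
Let $\iota(R)$ be the least $j$ with $1\in\mathfrak m(R:\mathfrak m^j)$. Equivalently, it is the least $j$ admitting a $j$-factorization of some shape $(1,q)$.

**Lemma 2.1.**

(a) *$\operatorname{gll}(R)$ is the least $j$ admitting a $j$-factorization of shape $(1,1)$. Likewise, $\operatorname{fll}(R)$ is the least $j$ admitting one of some square shape.*

(b) *$\operatorname{eli}\le\iota\le\operatorname{fll}\le\operatorname{gll}$. If $R$ is Gorenstein, then $\operatorname{eli}=\iota$.*

(c) *If $R$ is not regular, then $R:\mathfrak m^j=\mathfrak m:\mathfrak m^j$ for all $j\ge1$.*

The comparison of eli with $\iota$ is known; see [DS, Proposition 2.10], [Da, Proposition 4.1] and [B2, Proposition 3.11]. For Gorenstein rings, $\operatorname{eli}\le\operatorname{fll}$ follows from [ABIM, Lemma 1.3].

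*Proof.* (a) A nonzero module of finite length and finite projective dimension has projective dimension one. Such modules are therefore exactly the cokernels of square matrices $A$ over $\mathfrak m$ that are invertible over $Q$. The ideal $\mathfrak m^j$ kills $\operatorname{coker}A$ if and only if $A^{-1}$ has entries in $R:\mathfrak m^j$. Matrices of size one give the quotients by parameters.

(b) Suppose $1=\sum a_ib_i$ with $a_i\in\mathfrak m$ and $b_i\in R:I$. If $\xi\mathfrak m\subseteq I$, then $\xi=\sum(\xi a_i)b_i\in R$. So $\operatorname{eli}\le\iota$. The other inequalities follow from (a), by taking a diagonal entry of $AB$.

If $R$ is Gorenstein, fractional ideals are reflexive, so $\mathfrak m(R:I)=R:(I:\mathfrak m)$. This contains 1 when $I$ is Elias.

(c) Otherwise $\beta\mathfrak m^j=R$ for some $\beta$. Then $\mathfrak m$ is invertible, hence principal. ∎

For the rest of this section the residue field is infinite. Write $e=e(R)$ and $\nu=\nu(R)$, and let $(x)$ be a reduction of $\mathfrak m$. The ring $R/(x)$ has length $e$ and embedding dimension $\nu-1$, so the square of its maximal ideal has length $e-\nu$. Hence
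$$e\ge\nu,\qquad \operatorname{gll}(R)\le e-\nu+2. \tag{2.1}$$

For fractional ideals $L,L'$, set $d(L,L')=\ell(L/L'')-\ell(L'/L'')$, where $L''\subseteq L\cap L'$ is any fractional ideal. For $\alpha\in Q^\times$, the number $\deg\alpha=d(L,\alpha L)$ is independent of $L$. We have $\deg(\alpha\beta)=\deg\alpha+\deg\beta$ and $\deg x=e$.

**Lemma 2.2.** *If $\iota(R)\le s$, there is a unit $\beta$ of $Q$ with $\beta\mathfrak m^s\subseteq R$ and $\deg\beta\le-e$.*

*Proof.* The fractional ideal $J=R:\mathfrak m^s$ is isomorphic to an $\mathfrak m$-primary ideal, so it has a principal reduction $\beta R$. Choose $h$ with $J^{h+1}=\beta J^h$ and $\mathfrak m^{h+1}=x\mathfrak m^h$, and put $L=(\mathfrak mJ)^h$. Since $1\in\mathfrak mJ$, we have $L\subseteq\mathfrak mJL=x\beta L$. Thus $\deg(x\beta)\le0$. ∎

**Proposition 2.3.** *If $\iota(R)\le2$, then $e=\nu$ and $\operatorname{gll}(R)\le2$.*

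*Proof.* We may assume $R$ is not regular. Take $\beta$ as in Lemma 2.2 with $s=2$. By Lemma 2.1(c), $\beta\mathfrak m^2\subseteq\mathfrak m$. So $0\le d(\mathfrak m,\beta\mathfrak m^2)=\nu+\deg\beta\le\nu-e$. Now use (2.1). ∎

**Proof of Theorem B.** We may assume $R$ is not regular. Then $E=R:\mathfrak m=\mathfrak m:\mathfrak m$ is a semilocal ring, and $\ell(E/R)=1$. Take $\beta$ as in Lemma 2.2. Then $\beta\mathfrak m^{s-1}\subseteq E$, and
$$\ell(E/\beta\mathfrak m^{s-1})=1+\ell(R/\mathfrak m^{s-1})+\deg\beta\le1+\ell(R/\mathfrak m^{s-1})-e .$$
If the inclusion is strict, the required bound follows.

Otherwise $\mathfrak m$ is an invertible ideal of $E$, so $\mathfrak m=yE$ for a nonzerodivisor $y\in\mathfrak m$. Then $\mathfrak m^2=y\mathfrak m$, and
$$e\le\ell(R/yR)=\ell(\mathfrak m/y\mathfrak m)=\nu\le\ell(R/\mathfrak m^{s-1}).$$

If $\operatorname{eli}(R)=3$, the bound gives $e\le\nu+1$, and (2.1) excludes $e=\nu$. Conversely, if $e=\nu+1$, then $\operatorname{gll}(R)\le3$ by (2.1), while $\operatorname{eli}(R)=\iota(R)\ge3$ by Proposition 2.3. ∎

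**Only the triples listed in Theorem A can occur.** If $\operatorname{eli}=1$, then $R$ is regular and the triple is $(1,1,1)$. If $\operatorname{fll}=2$, then $\operatorname{gll}=2$ by Proposition 2.3. For Gorenstein $R$, $\operatorname{eli}=2$ forces $\operatorname{gll}=2$ by the same proposition, and $\operatorname{eli}=3$ forces $\operatorname{gll}=3$ by Theorem B and (2.1).

## 3. The basic construction

Fix a field $k$ and integers $3\le s\le l\le g$. Put $n=g-l+1$. We construct $R\subseteq k[[t]]$ with $(\iota,\operatorname{fll},\operatorname{gll})=(s,l,g)$.

We first adjoin the desired factorizations to a polynomial ring. We then specialize to a curve without creating relations in low degree. The use of an irreducible form as an obstruction is suggested by [Da, Example 4.4].

### 3.1. A graded model

Let $S=k[x,y,z]$ with the standard grading, and put
$$f=x^n-y^{n-1}z .$$
This polynomial is irreducible, being linear in $z$ with coprime coefficients. Let $b$ be a further variable, and set
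$$a=\frac{1-by}{x},\qquad \Lambda_0=S[a,b],\qquad \Lambda=\Lambda_0[f^{-1}].$$
These rings are $\mathbb Z$-graded domains with $\deg a=\deg b=-1$. For $H\ne0$, let $\operatorname{in}(H)$ be its nonzero homogeneous component of lowest degree. This operation is multiplicative.

Since $ax+by=1$, an element of $\Lambda_0$ or $\Lambda$ that divides both a power of $x$ and a power of $y$ is a unit of that ring. Also
$$\Lambda_0[x^{-1}]=k[x^{\pm1},y,z,b],\qquad \Lambda_0[y^{-1}]=k[x,y^{\pm1},z,a]$$
are localizations of polynomial rings. Comparing units in these two rings, before and after inverting $f$, gives
$$\Lambda_0^\times=k^\times,\qquad \Lambda^\times=k^\times f^{\mathbb Z},\qquad x^j/f^r\notin\Lambda_0\ \text{ for } r\ge1. \tag{3.1}$$

Define
$$D=k[\,S_1,\ aS_{s-1},\ bS_{s-1},\ f^{-1}S_{g-1}\,]\subseteq\Lambda,\qquad \mathfrak a=S_1D .$$
The four spaces of generators have degrees $1,\ s-2,\ s-2,\ l-2$. All are positive, so $D_0=k$ and each $D_i$ is finite-dimensional. Since $\mathfrak a_i=S_1D_{i-1}$,
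$$\mathfrak a_i\subseteq S\ \text{ for } i\le s-2,\qquad \mathfrak a_i\subseteq\Lambda_0\ \text{ for } i\le l-2. \tag{3.2}$$

### 3.2. Specialization to a curve

Put $N=2g$ and $V=k[[t]]$, and let ord be the $t$-adic order. For an integer $\theta\ge3$, define $\varepsilon:\Lambda\to V$ by
$$x\mapsto1,\qquad y\mapsto t,\qquad z\mapsto t^\theta,\qquad b\mapsto t^{\theta^2}.$$
This is well defined because $x$ and $f$ go to units.

For large $\theta$, the map $\varepsilon$ is injective on each $D_i$ with $i<N$. Indeed, after multiplication by a power of $xf$, the space $D_i$ becomes a finite-dimensional space of polynomials in $x,y,z,b$ of one fixed degree. A monomial of that degree is determined by its exponents of $y,z,b$. Once $\theta$ exceeds all the exponents that occur, distinct monomials go to distinct powers of $t$.

Fix such a $\theta$. Choose an integer $e>\theta$ larger than the order of every nonzero element of $\varepsilon(D_i)$, for all $i<N$. This is possible because these spaces are finite-dimensional. Define a ring homomorphism $\gamma:\Lambda\to k((t))$ by
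$$\gamma(H)=t^{e\deg H}\,\varepsilon(H)\qquad\text{for homogeneous }H.$$
If $0\neq H\in D$ and $i=\deg\operatorname{in}(H)<N$, then $ei\le\operatorname{ord}\gamma(H)<e(i+1)$. Hence, for $H\in D$ and $0\le i\le N$,
$$\operatorname{ord}\gamma(H)\ge ei\iff H\in D_{\ge i}. \tag{3.3}$$

Now put
$$T=\gamma(D)+t^{eN}V,\qquad \mathfrak m=\gamma(S_1)T=\gamma(\mathfrak a)+t^{e(N+1)}V,\qquad R=k+\mathfrak m .$$
Then $T$ is a ring and $\mathfrak m^j=\gamma(S_j)T$ for $j\ge1$. The ring $R$ lies between $k[[t^{e(N+1)}]]$ and $V$, and has finite codimension in $V$. So it is a complete one-dimensional local domain with maximal ideal $\mathfrak m$ and normalization $V$. It is not regular, since $t\notin R$.

Every element of $\mathfrak m$ is congruent modulo $t^{eN}V$ to $\gamma(H)$ for some $H\in\mathfrak a$. We call $H$ a *lift*. By (3.3), **a polynomial identity among elements of $\mathfrak m$ holds for their lifts modulo $D_{\ge N}$.**

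**Proposition 3.1.** *We have $(\iota,\operatorname{fll},\operatorname{gll})(R)=(s,l,g)$. Moreover, if $h\in\mathfrak m$ and $\mathfrak m^g\subseteq hR$, then $\operatorname{ord}h\ge en$.*

*Proof.* **Upper bounds.** The spaces $aS_s$, $bS_s$ and $f^{-1}S_g$ lie in $\mathfrak a$. Therefore
$$\gamma(a),\gamma(b)\in R:\mathfrak m^s,\qquad \gamma(f^{-1}S_i)\subseteq R:\mathfrak m^{g-i}\quad(0\le i<g). \tag{3.4}$$
The identity $ax+by=1$ gives $\iota\le s$. The case $i=0$ gives $\mathfrak m^g\subseteq\gamma(f)R$, so $\operatorname{gll}\le g$.

Let $U$ be the $n\times n$ cyclic shift matrix with weights $y,\dots,y,z$, so that $U^n=y^{n-1}zI_n$. Then
$$(xI_n-U)\cdot f^{-1}\sum_{i=0}^{n-1}x^{n-1-i}U^i=I_n .$$
The second factor has entries in $f^{-1}S_{n-1}$, and $g-(n-1)=l$. Applying $\gamma$ gives a square $l$-factorization, so $\operatorname{fll}\le l$.

For the lower bounds, recall from Lemma 2.1(c) that $(R:\mathfrak m^j)\mathfrak m^j\subseteq\mathfrak m$.

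**Proof that $\iota\ge s$.** Suppose $1\in\mathfrak m(R:\mathfrak m^j)$ with $j=s-1$. Since $\mathfrak m\subseteq t^eV$, some $\beta\in R:\mathfrak m^j$ has $\operatorname{ord}\beta\le-e$. Let $P,P'$ be lifts of $\beta\gamma(x)^j$ and $\beta\gamma(y)^j$. Then
$$Py^j\equiv P'x^j\pmod{D_{\ge N}}.$$
By (3.3), $P\neq0$ and $i=\deg\operatorname{in}(P)\le j-1=s-2$. Compare components of degree $i+j<N$. By (3.2), we obtain $P_iy^j=P_i'x^j$ in the polynomial ring $S$. So $x^j$ divides a nonzero form of degree less than $j$, a contradiction.

**Proof that $\operatorname{fll}\ge l$.** Suppose $(A,B)$ is a $j$-factorization of shape $(p,p)$ with $j=l-1$. Lift the matrices $A$, $\gamma(x)^jB$ and $\gamma(y)^jB$ entrywise, and delete all homogeneous components of degree at least $j$. Call the results $\tilde A,C,C'$. By (3.2), their entries lie in $\Lambda_0$.

All components of the lifts have positive degree. So the deletion changes the products only in degrees greater than $j$, and
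$$\tilde AC=x^jI_p+(\text{degree}>j),\qquad \tilde AC'=y^jI_p+(\text{degree}>j).$$
Taking determinants, we see that $\operatorname{in}(\det\tilde A)$ divides both $x^{jp}$ and $y^{jp}$ in $\Lambda_0$. It is therefore a unit of $\Lambda_0$ of positive degree. This contradicts (3.1).

**Proof that $\operatorname{gll}\ge g$.** Suppose $\mathfrak m^j\subseteq hR$ with $h\in\mathfrak m$ and $j\le g$. Let $H,P,P'$ be lifts of $h$, $\gamma(x)^j/h$ and $\gamma(y)^j/h$. Since $j<N$,
$$\operatorname{in}(H)\operatorname{in}(P)=x^j,\qquad \operatorname{in}(H)\operatorname{in}(P')=y^j .$$
Thus $\operatorname{in}(H)$ is a unit of $\Lambda$ of positive degree. By (3.1), $\operatorname{in}(H)=\kappa f^r$ with $\kappa\in k^\times$ and $r\ge1$, and so $\operatorname{in}(P)\notin\Lambda_0$. By (3.2), $j-rn\ge l-1$. Hence $j\ge l-1+n=g$.

Finally, $H\in D_{\ge n}$, which gives $\operatorname{ord}h\ge en$. ∎

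## 4. Quadratic extensions and the proof of Theorem A

Keep the ring $R$ of Section 3. We now pass from $\iota$ to the Elias index. We use quadratic extensions of the kind studied by Barucci, D'Anna and Strazzanti [BDS].

Let $\tau^2=t$. We regard $k((\tau))=k((t))\oplus\tau k((t))$ as $\mathbb Z/2$-graded, which makes sense in every characteristic. Put $L=e(N+g+2)$. Given a fractional ideal $X$ of $R$, choose an odd integer $c$ so large that
$$W=\tau^cX\subseteq\tau^Lk[[\tau]].$$
Then
$$W^2\subseteq t^LV\subseteq t^{e(g+1)}\mathfrak m\subseteq\mathfrak m^2. \tag{4.1}$$
Thus $R_X=R\oplus W$ is a complete local subalgebra of $k[[\tau]]$ of finite codimension. Its maximal ideal is $\mathfrak n=\mathfrak m\oplus W$, and
$$\mathfrak n^j=\mathfrak m^j\oplus\mathfrak m^{j-1}W\qquad(j\ge1).$$

**Lemma 4.1.** *Let $1\le j\le g+1$, and put*
$$J_j=(R:\mathfrak m^j)\cap\big((X:X):\mathfrak m^{j-1}\big)\subseteq k((t)).$$
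*Then $R_X$ has a $j$-factorization of a given shape if and only if there are matrices $A$ over $\mathfrak m$ and $B$ over $J_j$, of that shape, with $AB=I$. One may take $A$ to be the even part of the first matrix of the given factorization.*

*Proof.* The module $R_X:\mathfrak n^j$ is $\mathbb Z/2$-graded, and its even part is $J_j$. This proves the "if" direction.

Since $t^{ej}\in\mathfrak n^j$, the odd part lies in $t^{-ej}W$. Split a $j$-factorization into even and odd parts: $(A_0+A_1)(B_0+B_1)=I$. Then $A_0B_0=I-A_1B_1$. By (4.1), the entries of $A_1B_1$ lie in $t^{-ej}W^2\subseteq\mathfrak m$. So $A_0B_0$ is invertible over $R$. Take $A=A_0$ and $B=B_0(A_0B_0)^{-1}$. ∎

If $X:X=R$, then $J_j=R:\mathfrak m^{j-1}$. If $X$ is a module over $E=\mathfrak m:\mathfrak m=R:\mathfrak m$, then $J_j=R:\mathfrak m^j$. Consequently
$$(\iota,\operatorname{fll},\operatorname{gll})(R_X)=\begin{cases}(s+1,\,l+1,\,g+1)&\text{if }X:X=R,\\ (s,\,l,\,g)&\text{if }EX=X.\end{cases} \tag{4.2}$$

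Let $\omega$ be a canonical fractional ideal of $R$. We make three choices of $X$.

**Gorenstein rings of index at least 4.** Take $X=\omega$, so that $X:X=R$. The canonical module of $R_\omega$ is $\operatorname{Hom}_R(R_\omega,W)$. Let $\pi:R_\omega\to W$ be the projection. The $R_\omega$-linear map
$$R_\omega\to\operatorname{Hom}_R(R_\omega,W),\qquad \rho\mapsto\pi(\rho\,\cdot\,)$$
is the direct sum of the natural isomorphisms $R\to\operatorname{Hom}_R(W,W)$ and $W\to\operatorname{Hom}_R(R,W)$. So $R_\omega$ is Gorenstein. By (4.2) and Lemma 2.1(b),
$$(\operatorname{eli},\operatorname{fll},\operatorname{gll})(R_\omega)=(s+1,l+1,g+1).$$
This realizes every listed triple whose first entry is at least 4.

**Elias index 2.** Take $s=3$ and $X=\omega:\mathfrak m$, which is an $E$-module. Suppose $(\beta+\eta)\mathfrak n\subseteq\mathfrak n^2$, with $\beta$ even and $\eta$ odd. Then $\beta W$ and $\eta\mathfrak m$ lie in $\mathfrak mW\subseteq\tau^c\omega$. Hence
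$$\beta\in\omega:(\omega:\mathfrak m)=\mathfrak m,\qquad \eta\in\tau^c(\omega:\mathfrak m)=W.$$
So $\mathfrak n^2$ is Elias; compare [Da, Theorem 3.3(3)]. Since $R_X$ is not regular, (4.2) shows that its triple is $(2,l,g)$.

**Elias index 3.** Take $s=3$ and $X=k+kt+t^3V$. We first check that $X$ is an $E$-module.

Since $\mathfrak a_1=S_1$, the only orders below $2e$ of elements of $\mathfrak m$ are $e$, $e+1$ and $e+\theta$. In particular $e+2$ is not such an order. As $t^e,t^{e+1}\in\mathfrak m$, the ring $E\subseteq V$ has no element of order 1 or 2. So $E\subseteq k+t^3V$, and $EX=X$.

By (4.2), $\operatorname{eli}(R_X)\le3$. On the other hand, $\mathfrak mX\supseteq t^e(X+tX)=t^eV$. The element $\xi=\tau^ct^2$ is not in $R_X$, but
$$\xi\mathfrak m\subseteq\tau^ct^eV\subseteq\mathfrak mW,\qquad \xi W\subseteq t^LV\subseteq\mathfrak m^2.$$
So $\mathfrak n^2$ is not Elias, and the triple is $(3,l,g)$.

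**The remaining triples.** The Gorenstein rings $k[[t]]$, $k[[t^2,t^3]]$ and $k[[t^3,t^4]]$ realize $(1,1,1)$, $(2,2,2)$ and $(3,3,3)$. In the last ring, for example, $\mathfrak m^3\subseteq(t^3)$ and $t^5\mathfrak m\subseteq\mathfrak m^2$.

Together with Section 2, this proves Theorem A. ∎

## 5. Proof of Theorem C

**(1)** Let $(R,\mathfrak m)$ be a Gorenstein ring from Theorem A with triple $(s,l,g)$. Put $P=R[[w_1,\dots,w_{d-1}]]$, with maximal ideal $\mathfrak M$.

The Auslander index of $P$ is the least $j$ such that $P/\mathfrak M^j$ is not a quotient of a maximal Cohen–Macaulay module without free summands. Such modules are preserved by $-\otimes_RP$. They are also preserved by $-\otimes_PR$. Indeed, if $Y$ is maximal Cohen–Macaulay over $P$, then $\operatorname{Ext}^{>0}_P(Y,P)=0$, so a surjection $Y\to R$ lifts to a surjection $Y\to P$. Hence $P$ and $R$ have the same index $s$.

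An $R$-module of finite projective dimension has finite projective dimension over $P$ as well. Conversely, a $P$-module of finite length and finite projective dimension has both properties over $R$, because $P$ is $R$-flat with the same residue field. Thus $\operatorname{fll}(P)=l$.

Let $j=\operatorname{gll}(P)$, attained by a parameter ideal $\mathfrak q$. As an $R$-module, $P/\mathfrak q$ is killed by $\mathfrak m^j$ and generated by the monomials in the $w_i$ of degree less than $j$. So it is the cokernel of a $p\times p$ matrix $A$ over $\mathfrak m$ with $p\le j^{d-1}$. The entries of $A^{-1}$ lie in $R:\mathfrak m^j$, so $\mathfrak m^{jp}\subseteq(\det A)$. Therefore $g\le j^d$, and $j\to\infty$ as $g\to\infty$.

**(2)** Take $R_\omega$ from Section 4 with $g>l$, so that $n\ge2$. Suppose $\mathfrak n^{g+1}\subseteq(h_0+h_1)R_\omega$, with $h_0\in\mathfrak m$ and $h_1\in W$. By Lemma 4.1, $\mathfrak m^g\subseteq h_0R$. By Proposition 3.1, $\operatorname{ord}h_0\ge2e$.

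So $h_0+h_1$ has $\tau$-order at least $4e$. But a generator of a principal reduction of $\mathfrak n$ generates $\mathfrak nk[[\tau]]$, and so has $\tau$-order $2e$.

**(3)** Use Section 3 with $s=l=3$ and $g=p^2+2$, so that $n=p^2$. Then $R_\omega$ is Gorenstein with $\operatorname{gll}(R_\omega)=p^2+3$. Write $x,y,z,f$ for their images under $\gamma$, and put
$$R^\sharp=R_\omega[[w]]/(w^p-y^{p-1}z),\qquad h=x^p-y^{p-1}w .$$
The ring $R^\sharp$ is local and free of rank $p$ over $R_\omega$. In it, $(y^{p-1}w)^p=y^{n-1}z$. Therefore
$$f=h\sum_{i=0}^{p-1}c_iw^i,\qquad c_i=x^{p(p-1-i)}y^{(p-1)i}\in\gamma(S_{n-p-i}).$$
By (3.4), $c_i/f\in R:\mathfrak m^{p+i+2}\subseteq R:\mathfrak m^{2p+1}$. Since $f$ is a nonzerodivisor on $R^\sharp$, it follows that $\mathfrak m^{2p+1}R^\sharp\subseteq hR^\sharp$.

The maximal ideal $\mathfrak M$ of $R^\sharp$ is generated by $\mathfrak m$, $W$ and $w$. Since $W^2\subseteq\mathfrak m^2$ and $w^p\in\mathfrak m^p$, we have $\mathfrak M^{j+p}\subseteq\mathfrak m^jR^\sharp$ for all $j$. Hence $\mathfrak M^{3p+1}\subseteq hR^\sharp$, and $\operatorname{gll}(R^\sharp)\le 3p+1$. The parameter ideal $(w^p-y^{p-1}z,\,h)$ gives the same bound for $R_\omega[[w]]$. ∎

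## 6. Complete intersections: proof of Theorem D

The notation in this section is independent of Sections 3–5. Fix integers $c\ge1$ and $r\ge2$. Fix $\lambda\in\mathbb C^\times$ such that $1,\lambda,\dots,\lambda^{c+1}$ are distinct. Write
$$\Delta=\prod_{i=0}^{c+1}(v-\lambda^iu)=v^{c+2}-u\,\Theta(u,v).$$
Here $\Theta$ is a form of degree $c+1$ in which $u^{c+1}$ has nonzero coefficient. Give $u,v,x$ the weights $1,1,c$, and put
$$G_1=ux-v^{c+1},\qquad G_2=vx-\Theta .$$
Then
$$uG_2-vG_1=\Delta,\qquad v^{c+1}\in(u,G_1),\qquad u^{c+1}\in(v,G_2). \tag{6.1}$$
For a general form $H(u,v)$ of degree $cr$, define
$$R=\mathbb C[[u,v,x]]/(G_1G_2,\ x^r-H).$$

**Claim.** *$R$ is a reduced one-dimensional complete intersection, and $u,v$ are nonzerodivisors.*

Away from the origin, the scheme $G_1=x^r-H=0$ lies in $\{u\ne0\}$. There it is given by $x=v^{c+1}/u$ and the vanishing of the binary form $v^{(c+1)r}-u^rH$. Similarly, away from the origin, the scheme $G_2=x^r-H=0$ lies in $\{v\ne0\}$. There it is given by $x=\Theta/v$ and the vanishing of $\Theta^r-v^rH$.

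For each of these two forms, being squarefree and coprime to $uv\Delta$ is an open condition on $H$. Each condition is nonempty: add to $H$ a general multiple of $u^{cr}$, respectively $v^{cr}$. By (6.1), the two schemes are then disjoint away from the origin. So $R$ is a generically reduced one-dimensional complete intersection, and no minimal prime contains $u$ or $v$. This proves the claim.

Since $x^r\in(u,v)^{cr}R$, we also have
$$\mathfrak m^{r+C}\subseteq(u,v)^CR\qquad\text{whenever }C\le cr. \tag{6.2}$$

**Lemma 6.1.** *Suppose $j<cr$ and $R$ has a $j$-factorization of shape $(p,p)$. Then $\lambda^i=1$ for some $1\le i\le jp$.*

*Proof.* Let $\Gamma=\mathbb C[u,v,x]/(G_1G_2)$. The rings $R$ and $\Gamma$ agree modulo terms of weight at least $cr$. So there are $p\times p$ matrices $A,C,C'$ over $\Gamma$, with $A$ having no constant terms, such that
$$AC=u^jI+(\text{weight}>j),\qquad AC'=v^jI+(\text{weight}>j).$$
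Consider the graded homomorphisms
$$\varphi_1:\Gamma\to\mathbb C[u^{\pm1},v],\quad x\mapsto v^{c+1}/u,\qquad\qquad \varphi_2:\Gamma\to\mathbb C[u,v^{\pm1}],\quad x\mapsto\Theta/v .$$
Taking determinants, the initial form of $\varphi_1(\det A)$ divides $u^{jp}$, with a cofactor of nonnegative degree. So it equals $\kappa_1u^{i_1}$ with $\kappa_1\ne0$ and $1\le i_1\le jp$. Similarly, the initial form of $\varphi_2(\det A)$ is $\kappa_2v^{i_2}$ with $\kappa_2\ne0$.

Now $\varphi_1(x)-\varphi_2(x)=\Delta/(uv)$. So $\varphi_1$ and $\varphi_2$ agree after either substitution $v=u$ or $v=\lambda u$. Neither substitution kills the two initial forms. Thus $i_1=i_2$ and $\kappa_1=\kappa_2=\kappa_2\lambda^{i_2}$. ∎

**Lemma 6.2.** *There is a constant $C$, depending only on $c$ and $\lambda$, such that $\operatorname{eli}(R)\le r+C$ whenever $cr\ge C$.*

*Proof.* By (6.1), modulo either $G_i$ the ideal $(u,v)$ has the same radical as a principal ideal. The exact sequence
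$$0\to\Gamma/(G_1)\xrightarrow{\,G_2\,}\Gamma\to\Gamma/(G_2)\to0$$
therefore gives $H^2_{(u,v)}(\Gamma)=0$. So the Čech class of $1/(uv)$ vanishes. This means that
$$(uv)^m=\alpha u^{m+1}+\beta v^{m+1}$$
for some $m\geq 1$ and $\alpha,\beta\in\Gamma$. The integer $m$ does not depend on $r$ or $H$.

In the total ring of fractions of $R$, we get $1=u(\alpha/v^m)+v(\beta/u^m)$. Both fractions multiply $(u^{m+1},v^{m+1})$ into $R$. For example, $u^{m+1}\alpha/v^m=u^m-\beta v$.

Take $C=2m+1$. By (6.2), $\mathfrak m^{r+C}\subseteq(u^{m+1},v^{m+1})$. So $\operatorname{eli}(R)\le\iota(R)\le r+C$. ∎

**Lemma 6.3.** *Suppose $\lambda$ is a root of unity of even order $n$. Put $C=24(c+1)(c+2)$. If $cr\ge C$, then $\operatorname{fll}(R)\le r+C$.*

The essential point is that $C$ does not depend on $n$.

*Proof.* Put $d=8(c+1)$. In the ring $Z=\mathbb C[t]/(\Delta(1,t))\cong\mathbb C^{c+2}$, the element $\zeta=t^d$ satisfies $\zeta^n=1$. Hence
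$$\zeta I_n=\operatorname{diag}(\zeta,\zeta^{-1},\zeta^3,\zeta^{-3},\dots,\zeta^{n-1},\zeta^{1-n})\cdot\operatorname{diag}(1,\zeta^2,\zeta^{-2},\dots,\zeta^{n-2},\zeta^{2-n},1).$$
Both factors are block diagonal, with blocks $(1)$ or $\operatorname{diag}(\eta,\eta^{-1})$. As in Whitehead's lemma,
$$\begin{pmatrix}\eta&0\\0&\eta^{-1}\end{pmatrix}=\begin{pmatrix}1&0\\-\eta^{-1}&1\end{pmatrix}\begin{pmatrix}1&\eta-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&\eta^{-1}-1\\0&1\end{pmatrix}.$$
Lift each off-diagonal entry from $Z$ to a polynomial of degree at most $c+1$. This produces $U\in\operatorname{SL}_n(\mathbb C[t])$ with $U\equiv t^dI\pmod{\Delta(1,t)}$. All entries of $U$ and $U^{-1}$ have degree at most $d$.

The matrices $A_1=u^dU(v/u)$ and $B_1=u^dU^{-1}(v/u)$ therefore consist of forms of degree $d$. They satisfy
$$A_1B_1=u^{2d}I,\qquad A_1=v^dI+\Delta Y$$
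for some matrix $Y$ over $\mathbb C[u,v]$. Define
$$A=v^dI+uG_2Y,\qquad M=\operatorname{coker}(A:R^n\to R^n).$$
The entries of $A$ lie in $\mathfrak m$, so $M\ne0$.

By (6.1), $A\equiv A_1$ modulo $G_1$, and $A\equiv v^dI$ modulo $G_2$. So $u^{2d}M\subseteq G_1M$ and $v^dM\subseteq G_2M$. Consequently
$$(u^{2d},G_1)(v^d,G_2)M\subseteq G_1G_2M=0 .$$
Again by (6.1),
$$(u,v)^{2d(c+2)}\subseteq(u^{2d},G_1),\qquad (u,v)^{d(c+2)}\subseteq(v^d,G_2).$$
Since $3d(c+2)=C$, we get $(u,v)^CM=0$. By (6.2), $\mathfrak m^{r+C}M=0$.

In particular $M$ has finite length, so $\det A$ is a nonzerodivisor and $M$ has projective dimension one. ∎

**Proof of Theorem D.** Fix $c$ and let $r\to\infty$.

First take $\lambda=2$. Lemma 6.1 gives $\operatorname{fll}(R)\ge cr$. Lemma 6.2 gives $\operatorname{eli}(R)\le r+C$, with $C$ independent of $r$.

Next take $\lambda$ to be a primitive root of unity of order $2cr$. Lemma 6.1 with $p=1$ gives $\operatorname{gll}(R)\ge cr$. Lemma 6.3 gives $\operatorname{fll}(R)\le r+24(c+1)(c+2)$.

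In each family the relevant ratio has lower limit at least $c$. Since $c$ is arbitrary, both ratios are unbounded. ∎

## References

[ABIM] L. L. Avramov, R.-O. Buchweitz, S. B. Iyengar, C. Miller, *Homology of perfect complexes*, Adv. Math. 223 (2010); arXiv:math/0609008.

[As] M. Asgharzadeh, *Reduction numbers under flat extensions*, arXiv:2610.41659.

[B1] R. Bartels, *Generalized Loewy length of Cohen–Macaulay local and graded rings*, J. Algebra 653 (2024), 28–41.

[B2] R. Bartels, *Some properties of ideals in Cohen–Macaulay local rings*, arXiv:2410.11144.

[BDS] V. Barucci, M. D'Anna, F. Strazzanti, *A family of quotients of the Rees algebra*, Comm. Algebra 43 (2015).

[Da] H. Dao, *Elias ideals*, arXiv:2301.00569.

[DS] A. De Stefani, *A counterexample to a conjecture of Ding*, J. Algebra 452 (2016), 324–337.

[HS] M. Hashimoto, A. Shida, *Some remarks on index and generalized Loewy length of a Gorenstein local ring*, J. Algebra 187 (1997).

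[KP] N. KC, J. Pollitz, *Lower bounds on Loewy lengths of modules of finite projective dimension*, arXiv:2404.18368.
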